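\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}

\title[Generating sets for modules of covariants]{Generating sets for modules of covariants over character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely generated group and $G$ a classical group of $n\times n$ matrices. We give explicit generators for every isotypic component of the coordinate ring of $\Hom(\Gamma,G)$, as a module over the coordinate ring of the character variety. For special linear, symplectic and odd special orthogonal groups, the generators of highest weight $\mu$ have total word length less than $\hgt(\mu)+\frac56n^3$, whatever the number of generators of $\Gamma$.

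Thus Kostant's bound $\hgt(\mu)$ for one matrix holds for any number of matrices, up to a cubic error. For $SL(n)$ we show that the term $\hgt(\mu)$ is optimal and that an error of $n(n-1)/2$ does occur.
\end{abstract}

\maketitle

\section{Character Varieties and Their Covariants}
\label{s_intro}

We work over an algebraically closed field $\K$ of characteristic zero. Let $V=\K^n$, $n\geq 2$, and let $G$ be one of the groups $SL(V)$, $Sp(V)$, $O(V)$, $SO(V)$. A choice of generators $\gamma_1,\dots,\gamma_N$ of a group $\Gamma$ identifies $\Hom(\Gamma,G)$ with a closed subset of $\End(V)^N$, stable under conjugation by $G$. The invariant functions on it form the coordinate ring of the character variety $X_G(\Gamma)$. The functions $\rho\mapsto\tr\rho(\gamma)$ generate its trace subalgebra $\T_G(\Gamma)$, which is the whole ring unless $G=SO(V)$ with $n$ even. Sikora \cite{S-gen} described finite generating sets of these rings.

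The invariants are only one of infinitely many isotypic components of the ring $\K[\Hom(\Gamma,G)]$. The others are given by the \emph{modules of covariants}
$$M_W(\Gamma)=(\K[\Hom(\Gamma,G)]\otimes W)^G,$$
for irreducible representations $W$ of $G$. An element of $M_W(\Gamma)$ is an equivariant map $\Hom(\Gamma,G)\to W$. We say that it has \emph{length} at most $m$ if it is the restriction of an equivariant polynomial map of degree at most $m$ on $\End(V)^N$. Let $t_W(\Gamma)$ be the least $m\geq0$ such that the covariants of length at most $m$ generate $M_W(\Gamma)$ over $\T_G(\Gamma)$. Our aim is to find generators of all these modules and to estimate $t_W(\Gamma)$.

The model for an answer is Kostant's theorem on a single matrix. Let $V_\mu$ be the irreducible representation of highest weight $\mu$. The height of $\mu$ is $\hgt(\mu)=\langle\mu,\rho^\vee\rangle$, where $\rho^\vee$ is half the sum of the positive coroots.

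\begin{example}\textup{(\cite{Ko})}\label{kostant}
Let $\mathfrak g$ be a semisimple Lie algebra, $\mu$ a dominant weight in its root lattice, and $e$ the sum of the simple root vectors. The module of covariants $\mathfrak g\to V_\mu$ is free over the invariants, and the largest degree of an element of a homogeneous basis is $\hgt(\mu)$. There is a homogeneous covariant $\varphi_\mu$ of degree $\hgt(\mu)$ such that $\varphi_\mu(e)$ is a non-zero highest weight vector.
\end{example}

Richardson \cite{Ri} proved the corresponding freeness theorem for $\Gamma=\Z$ and simply connected $G$. For several matrices the modules are in general not free, nor even Cohen--Macaulay, cf.\ \cite{VdB}, and Kostant's method does not apply.

The bounds known for several matrices come from the theory of nil algebras. Let $\nu_s$ be the least integer such that all products of $\nu_s$ elements vanish in every associative $\K$-algebra with the identity $x^s=0$. Then
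\begin{equation}\label{nu}
s(s+1)/2\leq \nu_s\leq s^2,
\end{equation}
by Kuzmin \cite{Ku} and Razmyslov \cite{Ra}. Kuzmin conjectured that the lower bound is exact. Goel \cite{Go} recently lowered the upper bound to $s^2-2$ for $s\geq 3$. By Procesi \cite{Pr}, words of length less than $\nu_n$ generate the covariants with values in $\End(V)$. Applied to each tensor factor, his argument gives the bound $r(\nu_n-1)$ for $W\subset\End(V)^{\otimes r}$. The generators for even special orthogonal groups in \cite{S-gen} are also obtained one word at a time.

We will see that the coefficient $\nu_n-1$ of $r$, which is quadratic in $n$, can be replaced by $n-1$ at the cost of a term independent of $r$ and $N$. More precisely, Kostant's bound gives the correct main term for every weight.

\section{Generators of $M_W(\Gamma)$ -- Main Results}
\label{s_main}

Put
$$E_n=\nu_2+\nu_3+\dots+\nu_n+\frac{(n-1)(n^2-6)}{2}.$$
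By (\ref{nu}),
$$E_n\leq \frac{5n^3-17n+12}{6}<\frac56\,n^3.$$

\begin{theorem}[Proof in Sec.\ \ref{s_main_proof}]\label{main}
Let $\Gamma$ be any group with a chosen finite set of generators.\\
\textup{(1)} If $G$ is special linear, symplectic or odd special orthogonal, then for every irreducible representation $V_\mu$ of $G$,
$$t_{V_\mu}(\Gamma)\leq \hgt(\mu)+E_n.$$
\textup{(2)} If $G=O(V)$ and $W$ is the irreducible representation whose Young diagram has columns of lengths $c_1,c_2,\dots$, then
$$t_W(\Gamma)\leq \frac12\sum_j c_j(n-c_j)+E_n.$$
\textup{(3)} If $G=SO(V)$, $n$ is even and $\mu=(\mu_1,\dots,\mu_{n/2})$, then
$$t_{V_\mu}(\Gamma)\leq \sum_i |\mu_i|\left(\frac{n+1}{2}-i\right)+E_n.$$
\end{theorem}

The generators themselves are described in Theorem \ref{reduced}. The next statement shows how close Theorem \ref{main} is to the truth. We write $\theta$ for the highest root.

\begin{theorem}[Proof in Sec.\ \ref{s_lower}]\label{lower}
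Let $G=SL(V)$, let $\Gamma$ be free on $\gamma_1,\dots,\gamma_N$, and let $\mu$ be a dominant weight in the root lattice.\\
\textup{(1)} If $N\geq1$, then $t_{V_\mu}(\Gamma)\geq\hgt(\mu)$.\\
\textup{(2)} If $N\geq 2$ and $\mu-\theta$ is dominant, then $t_{V_\mu}(\Gamma)\geq\hgt(\mu)+n(n-1)/2$.
\end{theorem}

The module is zero for weights outside the root lattice. Part (2) applies to every regular dominant weight in the root lattice. For such weights, and for every non-abelian free group,
$$\frac{n(n-1)}{2}\ \leq\ t_{V_\mu}(\Gamma)-\hgt(\mu)\ <\ \frac56\,n^3.$$

Our method also gives a version of the Nagata--Higman theorem for tensor products of words.

\begin{corollary}[Proof in Sec.\ \ref{s_main_proof}]\label{NH}
Let $A_1,\dots,A_N$ be $n\times n$ matrices over a commutative $\K$-algebra such that every non-empty word in them has trace zero. If $u_1,\dots,u_r$ are words in these matrices of total length greater than $r(n-1)+E_n$, then $u_1\otimes\dots\otimes u_r=0$. In particular, the ideal $J$ generated by the entries of the words of length $n$ satisfies $J^{E_n+1}=0$.
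\end{corollary}

We have not determined the exact error term.

\begin{problem}\label{problem}
Is $t_{V_\mu}(\Gamma)\leq\hgt(\mu)+n(n-1)/2$ for $G=SL(V)$ and all $\mu$ and $\Gamma$? Is the error term at least $O(n^2)$?
\end{problem}

For $\mu=\theta$ the first question is equivalent to Kuzmin's conjecture, cf.\ \cite{Pr,Fo}. This paper does not settle that conjecture and does not improve the bounds on $\nu_n$.

\section{Efficient generators}
\label{s_graphs}

In this section and the next two, $H$ is $GL(V)$ (the \emph{linear case}) or one of $O(V)$, $Sp(V)$ (the \emph{form case}). In the form case we identify $V^*$ with $V$ by means of the form and write $X^*$ for the adjoint of $X$.

Let $P=\K[\End(V)^N]$, with generic matrices $X_1,\dots,X_N$. Let $R=P^H$, and let $R^+$ be its ideal of elements without constant term. The \emph{letters} are $X_1,\dots,X_N$ in the linear case and $X_1,X_1^*,\dots,X_N,X_N^*$ in the form case. We read the letters of a word in the order in which they are applied to a vector.

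We represent tensors by graphs, in the manner of \cite{S-graphs}. A \emph{type} $c$ is a finite set of vertices, each vertex $v$ having $c_v$ numbered legs, where $1\leq c_v\leq n$. In the linear case every vertex is either a sink or a source, and the sinks have as many legs in total as the sources. Let $W_c$ be the tensor product over the vertices of the spaces $\Lambda^{c_v}V$, with $V^*$ in place of $V$ at the sources. Put
$$M_c=(P\otimes W_c)^H,\qquad h(c)=\frac12\sum_v c_v(n-c_v).$$

A \emph{graph} of type $c$ is a division of all the legs into pairs, called edges, where every edge is directed and is labeled by a word, possibly empty. In the linear case the edges run from sources to sinks. In the form case the two legs of an edge may belong to the same vertex, and such an edge is a \emph{loop}. The \emph{length} $|e|$ of an edge $e$ is the length of its label. The \emph{degree} of a graph is the sum of the lengths of its edges.

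The label of an edge is a polynomial map to $\End(V)=V\otimes V^*$. We assign its factor $V$ to the terminal leg and its factor $V^*$ to the initial leg. Taking the tensor product over the edges, and then the exterior product at each vertex, we obtain a homogeneous element of $M_c$. We identify the graph with this element. In the form case, reversing an edge and replacing its label by the adjoint changes the element at most by a sign.

By the first fundamental theorem for $H$ \cite{We}, invariant tensors are spanned by complete contractions. Polarization then shows, as in \cite{Pr}, that $R$ is generated by traces of words and that \emph{the graphs of type $c$ generate the $R$-module $M_c$}.

Call two vertices \emph{opposite} if they are distinct and, in the linear case, one is a sink and the other a source. For a vertex $v$ of a graph, let $d_v(L)$ be the number of legs of $v$ which lie on edges of length at least $L$. List the edges as $e_1,e_2,\dots$ in order of non-increasing length. We say that the graph is \emph{reduced} if it satisfies the following two conditions.
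\begin{itemize}
\item[(R1)] $|e_k|\leq \nu_{n+1-k}+k-2$ for every $k\leq n$ for which $e_k$ exists.
\item[(R2)] If $1\leq L<n$ and more than $n$ edges have length exactly $L$, then
$$d_v(L)+d_w(L)\leq n+1-L$$
for all opposite vertices $v,w$.
\end{itemize}

\begin{theorem}[Proof in Sec.\ \ref{s_reduced}]\label{reduced}
For every type $c$, the reduced graphs generate the $R$-module $M_c$.
\end{theorem}

A type is \emph{admissible} if $c_v+c_w\leq n$ for all opposite vertices $v,w$.

\begin{proposition}[Proof in Sec.\ \ref{s_degree}]\label{degree}
A reduced graph of admissible type $c$ has degree at most $h(c)+E_n$.
\end{proposition}

\begin{example}
Let $G=SL(2,\K)$ and $\mu=r\theta$, $r\geq 1$. Then $V_\mu$ is a summand of $W_c$, where $c$ has $r$ sinks and $r$ sources, with one leg each. Since $\nu_1=1$ and $\nu_2=3$, condition \textup{(R1)} allows one edge of length $2$, and all other edges have length at most $1$. Together with Theorem \ref{lower}, this gives $t_{V_\mu}(\Gamma)=r+1$ for free groups of rank at least $2$.
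\end{example}

\section{Proof of Theorem \ref{reduced}}
\label{s_reduced}

The only relation that we use is $\Lambda^{n+1}V=0$. Applied at $n+1$ points of a single word, it is the polarized Cayley--Hamilton identity of \cite{Pr,Ra}. We apply it at points on different edges, chosen so that one term is singled out by the \emph{potential}
$$\Phi(g)=\sum_{e}|e|^2$$
of a graph $g$. Selecting a term of a determinantal relation in this way is familiar from the theory of Hankel minors, cf.\ \cite{Co}.

A \emph{cut} is a point of an edge, placed between two consecutive letters or at one of the two legs, together with a direction. In the linear case this must be the direction of the edge. A cut marks a copy of the identity map $V\to V$ in the tensor represented by the graph. Severing the edge there leaves two free ends: the \emph{input}, which precedes the cut in its direction, and the \emph{output}, which follows it.

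Given $n+1$ cuts of $g$ and a permutation $\sigma$ of them, let $g^\sigma\in M_c$ be obtained by joining the input of each cut $a$ to the output of $\sigma(a)$. The antisymmetrizer vanishes on $V^{\otimes(n+1)}$, so
\begin{equation}\label{alt}
\sum_\sigma \sgn(\sigma)\,g^\sigma=0.
\end{equation}
Each $g^\sigma$ is, up to sign, a graph of type $c$ multiplied by the traces of the words on any closed circles that were formed. In our applications such circles will always carry non-empty words, so the terms with circles lie in $R^+M_c$. The other terms have the same degree and the same number of edges as $g$.

Call $g$ \emph{reducible} if it is congruent modulo $R^+M_c$ to a linear combination of graphs of the same degree and of strictly greater potential.

The first lemma is a noncommutative analogue of the reduction of polynomials, modulo symmetric ones, to the monomials of Artin's basis.

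\begin{lemma}\label{long}
A graph which violates \textup{(R1)} is reducible.
\end{lemma}

\begin{proof}
Let $s=n+1-k\geq1$ and suppose that $|e_k|\geq k-1+\nu_s$. Write the label of $e_k$ as $pw$, where $|p|=k-1$ and $|w|\geq\nu_s$. By the definition of $\nu_s$, the word $w$ lies in the ideal of the free algebra on the letters generated by the $s$-th powers of elements without constant term. Hence $w$ is a linear combination of expressions
$$a\Big(\sum_{\pi\in S_s}z_{\pi(1)}\cdots z_{\pi(s)}\Big)b$$
of degree $|w|$, where $a,b,z_1,\dots,z_s$ are words and the $z_j$ are non-empty. Fix one such expression. Let $g_\pi$ be $g$ with the label of $e_k$ replaced by $pa\,z_{\pi(1)}\cdots z_{\pi(s)}\,b$. It suffices to express $\sum_\pi g_\pi$, modulo $R^+M_c$, by graphs of potential greater than $\Phi(g)$.

In $g_{\mathrm{id}}$, cut $e_i$ after its first $i-1$ letters, for each $i<k$. Cut $e_k$ before each $z_j$ and after $z_s$. Give every cut the direction of its edge. There are $(k-1)+(s+1)=n+1$ cuts. The pieces are the words $z_j$, the initial pieces (\emph{heads}) of $e_1,\dots,e_k$, and their final pieces (\emph{tails}). The lengths of the heads,
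$$0,\ 1,\ \dots,\ k-2,\ |pa|,$$
are strictly increasing. A circle can only be made of words $z_j$, so it carries a non-empty word.

Consider a term of (\ref{alt}) without circles. Each of its $k$ new edges consists of a head, some of the $z_j$, and a tail. Let $\ell_i=|e_i|$, and let $\ell_i'$ be the length of the new edge containing the tail of $e_i$. Put
$$D_j=\sum_{i\leq j}(\ell_i'-\ell_i).$$
Then $D_k=0$. For $j<k$ we have $D_j\geq0$, because the first $j$ tails were originally joined directly to the $j$ shortest heads. Summation by parts shows that the potential of this term exceeds $\Phi(g)$ by
$$\sum_{i\leq k}\big((\ell_i')^2-\ell_i^2\big)=2\sum_{j<k}(\ell_j-\ell_{j+1})D_j+\sum_{i\leq k}(\ell_i'-\ell_i)^2.$$
This is positive unless $\ell_i'=\ell_i$ for all $i$.

Suppose that $\ell'_i=\ell_i$ for all $i$. The heads have distinct lengths and the $z_j$ are non-empty, so we find successively that $e_1,\dots,e_{k-1}$ are unchanged. The term is therefore one of the $g_\pi$, and every $g_\pi$ arises exactly once.

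It remains to check the signs. Join the two legs of $e_k$ to form a circle. Passing along it from each cut to the next defines an $(s+1)$-cycle $\tau$ on the cuts of $e_k$. A permutation $\sigma$ of these cuts gives one of the $g_\pi$ exactly when $\tau\sigma$ is again an $(s+1)$-cycle, and such a $\sigma$ is even. Thus the terms of (\ref{alt}) without circles and of potential $\Phi(g)$ add up to $\sum_\pi g_\pi$, as required.
\end{proof}

The second lemma uses the antisymmetry at the vertices. It is responsible for the exact main term in Theorem \ref{main}.

\begin{lemma}\label{short}
A graph which violates \textup{(R2)} is reducible.
\end{lemma}

\begin{proof}
Suppose that $1\leq L<n$, that at least $n+1$ edges have length $L$, and that $d_v(L)+d_w(L)\geq n+2-L$ for some opposite vertices $v,w$. In the linear case let $v$ be the sink. Choose $i$ legs of $v$ and $j$ legs of $w$, all on edges of length at least $L$, with $i+j=n+2-L$. Call the edges containing a chosen leg \emph{special}. There are at most $n+2-L$ of them, so we can also choose distinct edges $f_1,\dots,f_{L-1}$ of length exactly $L$ which are not special.

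We make the following cuts, and assign to each cut $a$ a \emph{time} $t(a)$:
\begin{itemize}
\item a cut of time $0$ at each chosen leg of $w$, directed away from $w$;
\item a cut of time $t$ after the first $t$ letters of $f_t$, directed along $f_t$, for $0<t<L$;
\item a cut of time $L$ at each chosen leg of $v$, directed towards $v$.
\end{itemize}
There are $j+(L-1)+i=n+1$ cuts. They produce three kinds of pieces.
\begin{itemize}
\item A \emph{head} runs from a vertex to the input of a cut of time $t<L$. Its length is $t$. The heads of time $0$ are the empty stubs at $w$.
\item A \emph{tail} runs from the output of a cut of time $t>0$ to a vertex. Its length is $L-t$. The tails of time $L$ are the empty stubs at $v$.
\item A special edge keeps its whole label and has one or two free ends. Each of these is the input of a cut of time $L$ or the output of a cut of time $0$.
\end{itemize}
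A circle can only be made of special edges, so it carries a non-empty word.

The permutations $\sigma$ which preserve the time permute the chosen legs of $v$ among themselves, and likewise those of $w$. By the antisymmetry at $v$ and $w$, each of them satisfies $\sgn(\sigma)g^\sigma=g$. Their contribution to (\ref{alt}) is $i!\,j!\,g$. It remains to prove that every other term without circles has potential greater than $\Phi(g)$.

The number of edges and their total length do not change. We may therefore compare the sums of $(|e|-L)^2$ over the edges affected. For $g$ this sum is
\begin{equation}\label{old}
\sum_{e\ \text{special}}(|e|-L)^2,
\end{equation}
since the $f_t$ have length $L$.

A new edge which contains no special edge consists of the head at a cut $a$ and the tail at $\sigma(a)$. It contributes $(t(a)-t(\sigma(a)))^2$.

Any other new edge $e'$ consists of special edges $\epsilon_1,\dots,\epsilon_p$, with $p\geq1$, and of heads and tails of some total length $q\geq0$. Then
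$$|e'|-L=\sum_{r=1}^p(|\epsilon_r|-L)+(p-1)L+q.$$
All summands on the right are non-negative. Hence
$$(|e'|-L)^2\geq\sum_{r=1}^p(|\epsilon_r|-L)^2,$$
and, as $L\geq1$, equality requires $p=1$ and $q=0$.

The new sum is therefore at least (\ref{old}). Suppose that the two are equal. Then a head is joined to a tail only when their times agree. Moreover, every free end of a special edge is joined to an empty head or an empty tail. Such a junction connects two cuts of time $0$ or two cuts of time $L$, respectively. So $\sigma$ preserves the time, and the lemma follows.
\end{proof}

The potential of a graph of degree $m$ is at most $m^2$. By Lemmas \ref{long} and \ref{short} and downward induction on the potential, every graph is congruent modulo $R^+M_c$ to a linear combination of reduced graphs of the same degree. Hence the reduced graphs span $M_c/R^+M_c$. By induction on the degree, they generate $M_c$. \qed

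\section{Proof of Proposition \ref{degree}}
\label{s_degree}

Let $g$ be a reduced graph of admissible type $c$ and of degree $m$. At each vertex $v$, rank the legs from $1$ to $c_v$ in order of non-increasing length of their edges, breaking ties arbitrarily. If the legs of an edge $e$ have ranks $i$ and $j$, define its \emph{excess} to be
$$\ve(e)=|e|+i+j-(n+1).$$
Since $\sum_{i=1}^{c_v}\left(\frac{n+1}{2}-i\right)=\frac12c_v(n-c_v)$, we have
\begin{equation}\label{excess}
m-h(c)=\sum_e\ve(e).
\end{equation}
We estimate this sum in three steps.

(a) \emph{The excess of one edge.} If $e$ is not a loop, then $i+j\leq n$ by admissibility, so $\ve(e)\leq|e|-1$. The same holds for a loop at a vertex with $c_v\leq n/2$. Loops occur only in the form case, and there at most one vertex has $c_v>n/2$. It carries at most $n/2$ loops, each of which satisfies $\ve(e)\leq(|e|-1)+(n-1)$. Consequently,
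\begin{equation}\label{excess2}
m-h(c)\leq\frac{n(n-1)}{2}+\sum_{\ve(e)>0,\ |e|\geq1}(|e|-1).
\end{equation}

(b) \emph{Edges of length less than $n$.} We claim that for $1\leq L<n$ at most $n$ edges of length $L$ have positive excess. We may assume that more than $n$ edges have length $L$, so that the inequality of (R2) holds. A leg of $v$ on an edge of length $L$ has rank at most $d_v(L)$. Hence, by (R2), an edge of length $L$ and of positive excess is a loop, and its vertex satisfies $2d_v(L)>n+1-L$. By (R2) again, only one vertex can have this property. It carries at most $n/2$ loops, which proves the claim.

The edges of length less than $n$ therefore contribute at most
$$n\sum_{L=1}^{n-1}(L-1)=\frac{n(n-1)(n-2)}{2}$$
to the sum in (\ref{excess2}).

(c) \emph{Edges of length at least $n$.} As $\nu_1=1$, condition (R1) for $k=n$ says that $|e_n|\leq n-1$. So only $e_1,\dots,e_{n-1}$ can have length at least $n$. By (R1) they contribute at most
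$$\sum_{k=1}^{n-1}(\nu_{n+1-k}+k-3)=\nu_2+\dots+\nu_n+\frac{(n-1)(n-6)}{2}.$$
Every term on the left is positive, so this is an upper bound even if some of these edges are short or absent.

Adding the estimates, we obtain
$$m-h(c)\leq\nu_2+\dots+\nu_n+\frac{n-1}{2}\big(n+n(n-2)+n-6\big)=E_n.$$
\qed

\section{Proof of Theorem \ref{main} and Corollary \ref{NH}}
\label{s_main_proof}

{\bf Proof of Theorem \ref{main}:} Since $G$ is reductive, the restriction map
$$(P\otimes W)^G\to M_W(\Gamma)$$
is onto. Restriction replaces $X_i$ by $\rho(\gamma_i)$ and $X_i^*$ by $\rho(\gamma_i)^{-1}$, so it maps $R$ into $\T_G(\Gamma)$. It is therefore enough to bound the degrees of generators of the $R$-module $(P\otimes W)^G$. By Theorem \ref{reduced} and Proposition \ref{degree}, every graded quotient of $M_c$, with $c$ admissible, is generated in degree at most $h(c)+E_n$. We choose $c$ in each case.

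Let $G=SL(V)$. The module vanishes unless the center of $G$ acts trivially on $V_\mu$. We may thus write $\mu=(\mu_1\geq\dots\geq\mu_n)$ with integers $\mu_i$ of sum zero. The positive entries form a Young diagram, and we take a sink for each of its columns, with as many legs as the column has boxes. The absolute values of the negative entries give the sources in the same way. This type is admissible, since $\mu$ has only $n$ entries. The highest weight of $W_c$ is $\mu$, so $V_\mu$ is a summand of $W_c$. Scalars act trivially on $P\otimes W_c$, so its invariants under $SL(V)$ and $GL(V)$ coincide. Finally, the highest weights of $\Lambda^kV$ and $\Lambda^kV^*$ have height $k(n-k)/2$, and hence $h(c)=\hgt(\mu)$.

Let $G=Sp(V)$ or $O(V)$. The irreducible representations are labeled by Young diagrams with column lengths $c_1\geq c_2\geq\dots$, where $c_1\leq n/2$ for $Sp(V)$ and $c_1+c_2\leq n$ for $O(V)$. Each is a summand of $\bigotimes_j\Lambda^{c_j}V$; see \cite{We}. The type with one vertex for each column is admissible. This proves (2). For $Sp(V)$, and for $SO(V)$ with $n$ odd, the $i$-th coordinate of $\rho^\vee$ is $\frac{n+1}{2}-i$. Hence $h(c)=\hgt(\mu)$ for these groups, which proves (1) for $Sp(V)$.

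Let $G=SO(V)$. By Frobenius reciprocity,
$$(P\otimes V_\mu)^{SO(V)}\cong(P\otimes \operatorname{Ind}_{SO(V)}^{O(V)}V_\mu)^{O(V)}$$
as graded $R$-modules. Let $\lambda$ be the Young diagram with rows $|\mu_i|$. Each irreducible summand of the induced representation is labeled either by $\lambda$ or by the diagram obtained from $\lambda$ by replacing its first column length $c_1$ with $n-c_1$. Both diagrams give
$$\frac12\sum_j c_j(n-c_j)=\sum_i|\mu_i|\left(\frac{n+1}{2}-i\right).$$
The bound obtained for $O(V)$ now gives (3), and (1) for odd $n$. \qed

\medskip

{\bf Proof of Corollary \ref{NH}:} Let $c$ have $r$ sinks and $r$ sources, with one leg each. It is admissible, and $h(c)=r(n-1)$. For generic matrices, $u_1\otimes\dots\otimes u_r$ is a graph of type $c$ and of degree greater than $h(c)+E_n$. So it lies in $R^+M_c$. The substitution $X_i\mapsto A_i$ annihilates $R^+$, and the first claim follows. The second is the case $r=E_n+1$ and $|u_1|=\dots=|u_r|=n$. \qed

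\section{Proof of Theorem \ref{lower}}
\label{s_lower}

Let $M=(P\otimes V_\mu)^{SL(V)}$. We first show that
\begin{equation}\label{fiber}
M/R^+M\ \text{ vanishes in all degrees greater than }\ t_{V_\mu}(\Gamma).
\end{equation}
Let $\mathfrak m\subset R$ be the maximal ideal of the point $(I,\dots,I)$. Since $\Gamma$ is free, the ideal of $\Hom(\Gamma,G)$ in $P$ is generated by the invariants $\det X_i-1$, which lie in $\mathfrak m$. By reductivity,
$$M_{V_\mu}(\Gamma)/\mathfrak mM_{V_\mu}(\Gamma)=M/\mathfrak mM.$$
This space is therefore spanned by covariants of degree at most $t_{V_\mu}(\Gamma)$. The translation $X_i\mapsto X_i+I$ is equivariant, preserves the filtration by degree and carries $\mathfrak m$ to $R^+$. This proves (\ref{fiber}).

It now suffices to find homogeneous elements of $M$ of the required degrees which are not in $R^+M$. Write $E_{i,j}$ for the matrix units and let $e=E_{1,2}+\dots+E_{n-1,n}$. We extend the covariants of Example \ref{kostant} to $\End(V)$ by composing them with the projection onto the traceless matrices.

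(1) The covariant $\varphi_\mu(X_1)$ has degree $\hgt(\mu)$. It does not vanish at $(e,0,\dots,0)$, whereas $R^+$ does.

(2) We use a word of the kind introduced by Kuzmin \cite{Ku}. Let $C$ be the quotient of $\K[z_1,\dots,z_n]$ by the ideal generated by the symmetric polynomials without constant term. The monomial
$$\delta=z_1^{n-1}z_2^{n-2}\cdots z_{n-1}$$
belongs to Artin's basis of $C$, so it is non-zero. Consider the $C$-valued point
$$X_1=e,\qquad X_2=\operatorname{diag}(z_1,\dots,z_n),\qquad X_i=0\quad (i>2).$$
Every word in $X_1,X_2$ containing $X_1$ becomes strictly upper triangular, and the traces of the positive powers of $X_2$ are zero in $C$. Hence $R^+$ vanishes at this point. The matrix product
$$u=X_2^{n-1}X_1X_2^{n-2}X_1\cdots X_2X_1$$
has degree $n(n-1)/2+(n-1)$ and takes the value $\delta E_{1,n}$.

Let $u_0$ be the traceless part of $u$; it is a covariant with values in $V_\theta$. Let $\psi\in M$ be the image of $u_0\otimes\varphi_{\mu-\theta}(X_1)$ under the projection $V_\theta\otimes V_{\mu-\theta}\to V_\mu$. Both $E_{1,n}$ and $\varphi_{\mu-\theta}(e)$ are highest weight vectors. So the value of $\psi$ at our point is $\delta$ times a non-zero highest weight vector of $V_\mu$, and $\psi\notin R^+M$. Since $\hgt(\theta)=n-1$, the degree of $\psi$ is $\hgt(\mu)+n(n-1)/2$. \qed

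\begin{thebibliography}{VdB}

\bibitem[Co]{Co} A. Conca, Straightening law and powers of determinantal ideals of Hankel matrices, \emph{Adv. Math.} \textbf{138} (1998), 263--292.

\bibitem[Fo]{Fo} E. Formanek, Generating the ring of matrix invariants, in \emph{Ring Theory}, Lecture Notes in Math. 1197, Springer, 1986, 73--82.

\bibitem[Go]{Go} D. Goel, Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\geq3$, arXiv:2611.26641.

\bibitem[Ko]{Ko} B. Kostant, Lie group representations on polynomial rings, \emph{Amer. J. Math.} \textbf{85} (1963), 327--404.

\bibitem[Ku]{Ku} E. N. Kuzmin, On the Nagata--Higman theorem (Russian), in \emph{Mathematical Structures, Computational Mathematics, Mathematical Modelling}, Sofia, 1975, 101--107.

\bibitem[Pr]{Pr} C. Procesi, The invariant theory of $n\times n$ matrices, \emph{Adv. Math.} \textbf{19} (1976), 306--381.

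\bibitem[Ra]{Ra} Yu. P. Razmyslov, Trace identities of full matrix algebras over a field of characteristic zero, \emph{Math. USSR Izv.} \textbf{8} (1974), 727--760.

\bibitem[Ri]{Ri} R. W. Richardson, The conjugating representation of a semisimple group, \emph{Invent. Math.} \textbf{54} (1979), 229--245.

\bibitem[S1]{S-graphs} A. S. Sikora, $SL_n$-character varieties as spaces of graphs, \emph{Trans. Amer. Math. Soc.} \textbf{353} (2001), 2773--2804.

\bibitem[S2]{S-gen} A. S. Sikora, Generating sets for coordinate rings of character varieties, \emph{J. Pure Appl. Algebra} \textbf{217} (2013), 2076--2087.

\bibitem[VdB]{VdB} M. Van den Bergh, Cohen--Macaulayness of modules of covariants, \emph{Invent. Math.} \textbf{106} (1991), 389--409.

\bibitem[We]{We} H. Weyl, \emph{The Classical Groups. Their Invariants and Representations}, Princeton University Press, 1939.

\end{thebibliography}

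\end{document}
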